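\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\les}{\lesssim}
\newcommand{\lanx}{\langle x\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Decay for the negative fKdV equation]{A short proof of persistence of decay for the negative fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cunha, Ria\~no and Pastor on the propagation of polynomial weights by the fractional KdV equation with dispersion of negative order. We subtract from the nonlinearity a fixed Schwartz function times the conserved mass. The solution then satisfies a linear Volterra equation that is uniquely solvable both in $L^2$ and in the weighted space, which treats all the weights at once. The argument also improves the theorem: local well-posedness holds in the whole range of weights and for every regularity $s>\frac32$.
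\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of the initial value problem (IVP) for the fractional KdV equation (fKdV)
\begin{equation}\label{fkdv}
\begin{cases}
\p_t u-\p_x D^{a+1}u+u\p_x u=0, \quad x,t\in\R,\\
u(x,0)=\phi(x),
\end{cases}
\end{equation}
where $D^{\gamma}$ is the Fourier multiplier with symbol $|\xi|^{\gamma}$. The question is which weights $|x|^\theta$ the flow preserves in $L^2(\R)$. The answer depends on the singularity of the dispersive symbol at $\xi=0$.

$\bullet$ \emph{Dispersion $0\leq a<1$.} The Benjamin--Ono equation ($a=0$) was treated by Iorio \cite{Iorio} and by Fonseca and Ponce \cite{FP}, and the range $0<a<1$ by Fonseca, Linares and Ponce \cite{FLP}. Weights with $\theta<\frac72+a$ persist, the larger ones under a zero mean condition. See \cite{FLMPRR,FRR} for recent work on the relation between decay and regularity.

$\bullet$ \emph{Dispersion $-2\leq a<0$, $a\neq-1$.} Ria\~no \cite{Riano} obtained the same threshold $\frac72+a$.

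$\bullet$ \emph{Dispersion $-\frac52<a<-2$.} Cunha, Ria\~no and Pastor \cite{CRP} found a different threshold, and showed that decay has to be accompanied by Sobolev regularity of negative order.

From now on $-\frac52<a<-2$, and we write
\[
\beta=-(1+a)\in\Big(1,\frac32\Big),\qquad
\theta_*=\frac{1+2a}{2(1+a)}=1+\frac1{2\beta}<\frac32 .
\]
With $\|\cdot\|$ the norm of $L^2(\R)$, the spaces $H^s_{a,\theta}$, $Z^{a,\theta}_{s,r}$ and $\mathcal Z^{a,\theta}_{s,\theta}$ of \cite{CRP} are given by the norms
\begin{align*}
\|f\|_{H^s_{a,\theta}}^2&=\|f\|_{H^s}^2+\|D^{-\beta\theta}f\|^2,\\
\|f\|_{Z^{a,\theta}_{s,r}}^2&=\|f\|_{H^s_{a,\theta}}^2+\||x|^rf\|^2,\\
\|f\|_{\mathcal Z^{a,\theta}_{s,\theta}}^2&=\|f\|_{Z^{a,\theta}_{s,\theta}}^2+\||x|^{\theta-1}D^{-\beta}f\|^2+\|D^{-\beta(\theta-1)}(xf)\|^2 .
\end{align*}
Local well-posedness in a space $X$ is meant in Kato's sense: each $\phi\in X$ generates a unique solution $u\in C([0,T];X)$, and the map $\phi\mapsto u$ is continuous. In this notation, the main theorem of \cite{CRP} is the following.

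\begin{theoremA}[{\cite[Theorem 1.1]{CRP}}]
Let $-\frac52<a<-2$ and $s>\frac32$.
\begin{itemize}
\item[(i)] For $0<\theta\leq1$ and $\widetilde\theta=\max\{\theta,1-\frac1\beta\}$, the IVP \eqref{fkdv} is locally well-posed in $Z^{a,\widetilde\theta}_{s,\theta}$.
\item[(ii)] For $1<\theta<\frac3{2\beta}$ and $s\geq\frac{5\theta(1-\beta(\theta-1))}{5\theta-3}$, it is locally well-posed in $\mathcal Z^{a,\theta}_{s,\theta}$.
\item[(iii)] For $\frac3{2\beta}\leq\theta<\theta_*$, $s>2$ and $s\geq\frac{6\beta-3}{6-4\beta}$, each $\phi\in\mathcal Z^{a,\theta}_{s,\theta}$ generates, for some $T>0$, a unique solution in
\begin{equation}\label{class}
C([0,T];H^s_{a,\widetilde\theta})\cap L^\infty([0,T];L^2(|x|^{2\theta}dx)),
\end{equation}
where $\widetilde\theta=\frac3{2\beta}-\epsilon$ and $\epsilon>0$ is small.
\end{itemize}
\end{theoremA}

Our purpose is to give a simpler proof. It yields a stronger statement at no extra cost.

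\begin{theorem}\label{main}
Let $-\frac52<a<-2$ and $s>\frac32$. The IVP \eqref{fkdv} is locally well-posed
\begin{itemize}
\item[(i)] in $Z^{a,\widetilde\theta}_{s,\theta}$, for $0\leq\theta\leq1$ and $\theta\leq\widetilde\theta<\frac3{2\beta}$;
\item[(ii)] in $\mathcal Z^{a,\theta}_{s,\theta}$, for $1<\theta<\theta_*$.
\end{itemize}
In both cases the time of existence depends only on $s$ and on a bound for $\|\phi\|_{H^s}$, and uniqueness holds in $C([0,T];H^s)$.
\end{theorem}

\begin{remark}
(a) Theorem \ref{main} contains Theorem A. For parts (i) and (ii), note that $1<\frac3{2\beta}<\theta_*$. For part (iii), the class \eqref{class} contains $C([0,T];\mathcal Z^{a,\theta}_{s,\theta})$, which gives existence, and is contained in $C([0,T];H^s)$, which gives uniqueness.

(b) Well-posedness in the range of Theorem A (iii) was left open in \cite[Remark 1.2 (b)]{CRP}. Theorem \ref{main} settles it. It also removes the additional lower bounds on $s$, one of which tends to infinity as $a\to-\frac52$.

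(c) Part (ii) fails for $\theta=\theta_*$; see \cite[Proposition 1.6]{CRP} and Remark \ref{sharp} below.
\end{remark}

The only earlier proof of Theorem A that we know is the original one. It adds a viscosity, runs contraction arguments in two families of weighted spaces, and lets the viscosity tend to zero. For part (iii), it shows that the Duhamel term decays slightly faster than the solution, at a cost in regularity, and iterates this gain.

We start instead from the solution $u$ in the unweighted space $H^s$. We write
\[
u\p_xu=B(u,u)+\tfrac12\|u\|^2G',
\]
where $G$ is a fixed Schwartz function and $B$ is bilinear. The form $B$ is chosen so that $w\mapsto B(u,w)$ is bounded on each of our weighted spaces, with a norm controlled by $\|u\|_{H^s}$ alone. The last term is constant in time, so its Duhamel integral is explicit. Thus $u$ solves a \emph{linear} Volterra equation, and a Neumann series gives persistence, continuity in time and continuous dependence together. No approximation takes place in the weighted spaces. We need neither fractional Leibniz rules nor interpolation between decay and regularity.

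Several ingredients are borrowed. Separating $\widehat{u^2}(0,t)=\|\phi\|^2$ from $\widehat{u^2}(\xi,t)$ and integrating it explicitly in time is a step in the proof of \cite[Proposition 3.3]{CRP}, where it is applied to one term of the differentiated Duhamel formula. What is new here is to make this subtraction in the equation itself, and to arrange the remainder as a bounded linear operator acting on $u$. Lemma \ref{group} is a version of \cite[Lemma 2.8]{CRP} with a shorter proof. It follows the method of Nahas and Ponce \cite{NP}, who estimate Stein's fractional derivative \cite{Stein} of the oscillating factor. Regarding a known solution as a coefficient in a linear equation is a classical device; see for instance Kato \cite{Kato}. The $H^s$ theory is the standard energy method, with continuous dependence obtained from slowly growing frequency weights as in Koch and Tzvetkov \cite{KT}; see \cite{IT} for the related method of frequency envelopes.

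Section \ref{prelim} introduces the weighted spaces and proves two linear lemmas. Section \ref{persist} proves Theorem \ref{main}. The appendix gives the $H^s$ theory in full.

\section{Notation and Preliminaries}\label{prelim}

We write $A\les B$ if $A\leq CB$, where $C$ may depend on $a$ and on the indices of the spaces involved. We set $\lanx=(1+x^2)^{1/2}$, $I=(-1,1)$ and $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The inner product of $L^2$ is $(\cdot,\cdot)$, and $\|f\|_{H^s}=\|(1-\p_x^2)^{s/2}f\|$. For $s>\frac32$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sobolev}
\|f\|_{L^\infty}+\|\p_xf\|_{L^\infty}\les\|\langle\xi\rangle\widehat f\|_{L^1}\les\|f\|_{H^s}.
\end{equation}

The linear flow is
\[
\widehat{U(t)f}=e^{it\omega}\widehat f,\qquad \omega(\xi)=\xi|\xi|^{-\beta},\qquad \omega'(\xi)=(1-\beta)|\xi|^{-\beta}\quad(\xi\neq0).
\]
It is a strongly continuous unitary group on every $H^s$, it commutes with Fourier multipliers, and it preserves real functions.

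Let $u\in C([0,T];H^s)$ with $s>\frac32$. Since $\beta<\frac32$, we have $\omega\langle\xi\rangle^{-s}\in L^2$, and so $\omega\widehat u\in C([0,T];L^1)$. Hence the equation in \eqref{fkdv} makes sense in distributions. It says that $\p_t\widehat u=i\omega\widehat u-\widehat{u\p_xu}$ for almost every $\xi$. The IVP is therefore equivalent to
\begin{equation}\label{duhamel}
u(t)=U(t)\phi-\int_0^tU(t-\tau)(u\p_xu)(\tau)\,d\tau .
\end{equation}

To keep decay separate from regularity, we define $Y_\theta\subset L^2$ by the norm
\[
\|f\|_{Y_\theta}=
\begin{cases}
\|\lanx^\theta f\|+\|D^{-\beta\theta}f\|, & 0\leq\theta<1,\\[2pt]
\|f\|+\|xf\|_{Y_{\theta-1}}+\|D^{-\beta}f\|_{Y_{\theta-1}}, & 1\leq\theta<2 .
\end{cases}
\]
These are Banach spaces, because the weights and the multipliers $D^{-\gamma}$ are closed operators on $L^2$. We have $Y_0=L^2$ and $\|\lanx^\theta f\|\les\|f\|_{Y_\theta}$. Expanding the definition, and using $\|D^{-\beta}f\|\leq\|f\|+\|D^{-\beta\theta}f\|$ for $\theta\geq1$, we find
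\begin{equation}\label{spaces}
H^s\cap Y_\theta=Z^{a,\theta}_{s,\theta}\quad(0\leq\theta\leq1),\qquad
H^s\cap Y_\theta=\mathcal Z^{a,\theta}_{s,\theta}\quad(1<\theta<2),
\end{equation}
with equivalent norms.

\subsection{Weighted and low frequency estimates}

We first show that the linear flow preserves $Y_\theta$.

\begin{lemma}\label{group}
Let $0\leq\theta<2$ and $f\in Y_\theta$. Then $t\mapsto U(t)f$ is continuous in $Y_\theta$, and $\|U(t)f\|_{Y_\theta}\leq C_T\|f\|_{Y_\theta}$ for $|t|\leq T$.
\end{lemma}

\begin{proof}
The case $\theta=0$ is clear. For $0<\theta<1$, only the norm $\||x|^\theta\cdot\|$ needs attention. Put $\delta_hg(\xi)=g(\xi+h)-g(\xi)$ and $d\nu=|h|^{-1-2\theta}d\xi\,dh$. By Plancherel's theorem and scaling in $h$,
\begin{equation}\label{differences}
\iint|\delta_h\widehat f(\xi)|^2\,d\nu=2\pi\iint\frac{|e^{-ihx}-1|^2}{|h|^{1+2\theta}}|f(x)|^2\,dh\,dx=c_\theta\||x|^\theta f\|^2 .
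\end{equation}
Let $m(\xi)=1+|\xi|^{-\beta}$. We claim that
\[
|\delta_h(e^{it\omega})(\xi)|\leq C_T\min\{1,m(\xi)|h|\},\qquad |t|\leq T.
\]
This is trivial if $m(\xi)|h|\geq\frac12$. Otherwise $|h|<\frac12|\xi|$, because $\beta>1$ gives $m(\xi)\geq|\xi|^{-1}$. Then $|\omega'|\les m(\xi)$ between $\xi$ and $\xi+h$, and the claim follows. Consequently
\[
|\delta_h(e^{it\omega}\widehat f\,)(\xi)|\leq|\delta_h\widehat f(\xi)|+C_T\min\{1,m(\xi)|h|\}\,|\widehat f(\xi)| .
\]
Since $\int\min\{1,m|h|\}^2|h|^{-1-2\theta}dh=c'_\theta m^{2\theta}$, the norm of the right-hand side in $L^2(d\nu)$ is at most a constant times $\||x|^\theta f\|+\|m^\theta\widehat f\|\les\|f\|_{Y_\theta}$. By \eqref{differences}, this proves the bound. The majorant does not depend on $t$, so dominated convergence proves continuity.

Now let $1\leq\theta<2$. Then $\widehat f\in H^1$ is continuous, and $|\xi|^{-\beta}\widehat f\in L^2$ forces $\widehat f(0)=0$. Thus $e^{it\omega}\widehat f$ is continuous at the origin, and its distributional derivative is given by the product rule. This yields
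\[
xU(t)f=U(t)(xf)+(\beta-1)t\,U(t)D^{-\beta}f .
\]
Also $D^{-\beta}U(t)f=U(t)D^{-\beta}f$. It remains to apply the previous cases to $xf$ and $D^{-\beta}f$, which lie in $Y_{\theta-1}$.
\end{proof}

Once $\lanx^\theta f\in L^2$ is known, membership in $Y_\theta$ can be read from $\widehat f$ on $I$.

\begin{lemma}\label{low}
If $0\leq\theta<\frac3{2\beta}$, in particular if $0\leq\theta\leq1$, then
\begin{equation}\label{low1}
\|D^{-\beta\theta}f\|\les\|f\|+\|\xi^{-1}\widehat f\|_{L^\infty(I)} .
\end{equation}
If $1\leq\theta<\theta_*$, then
\begin{equation}\label{low2}
\|f\|_{Y_\theta}\les\|\lanx^\theta f\|+\|\p_\xi\widehat f\|_{L^\infty(I)}+\||\xi|^{-\beta}\widehat f\|_{H^1(I)} .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{low1} holds because $|\xi|^{1-\beta\theta}\in L^2(I)$. For \eqref{low2}, the condition $\theta<\theta_*$ says exactly that $|\xi|^{-\beta(\theta-1)}\in L^2(I)$. Hence
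\[
\|g\|_{Y_{\theta-1}}\les\|\lanx^{\theta-1}g\|+\|\widehat g\|_{L^\infty(I)}\les\|\widehat g\|_{H^1(\R)} .
\]
We use the first bound for $g=xf$ and the second for $g=D^{-\beta}f$. Since $|\xi|^{-\beta}$ and its derivative are bounded on $|\xi|>\frac12$, we have
\[
\||\xi|^{-\beta}\widehat f\|_{H^1(\R)}\les\||\xi|^{-\beta}\widehat f\|_{H^1(I)}+\|\lanx f\|,
\]
and \eqref{low2} follows.
\end{proof}

\section{Persistence in weighted spaces}\label{persist}

Our starting point is the unweighted theory, which requires no condition at low frequencies. It is proved in the appendix.

\begin{lemma}\label{Hs}
Let $s>\frac32$ and $R>0$. There is $T=T(s,R)>0$ such that, whenever $\|\phi\|_{H^s}\leq R$, equation \eqref{duhamel} has a unique solution $u\in C([0,T];H^s)$. It satisfies $\|u(t)\|=\|\phi\|$, and $\phi\mapsto u$ is continuous from this ball of $H^s$ to $C([0,T];H^s)$.
\end{lemma}

Fix a real even function $\chi\in C_0^\infty(\R)$ equal to $1$ on $I$. Define $G$ and $q$ by $\widehat G=\chi$ and $\widehat q=|\xi|^\beta\chi$, and set
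\[
B(v,w)=w\p_xv-G*(w\p_xv)+\tfrac12\,G'*(vw)-\tfrac12(v,w)\,G' .
\]
At high frequencies $B(v,w)$ is $w\p_xv$, so no derivative falls on $w$. At low frequencies it has a double cancellation:
\begin{equation}\label{Blow}
\widehat{B(v,w)}(\xi)=\tfrac i2\,\xi\,\big(\widehat{vw}(\xi)-\widehat{vw}(0)\big),\qquad\xi\in I .
\end{equation}
We shall use the two identities
\begin{equation}\label{split}
u\p_xu=B(u,u)+\tfrac12\|u\|^2G',\qquad \int_0^tU(t-\tau)G'\,d\tau=U(t)q-q .
\end{equation}
The first follows from $G'*u^2=2G*(u\p_xu)$, and the second from $\widehat{G'}=i\omega\widehat q$.

\begin{proposition}\label{bilinear}
Let $s>\frac32$ and $0\leq\theta<\theta_*$. Then $q\in Y_\theta$, and
\[
\|B(v,w)\|_{Y_\theta}\les\|v\|_{H^s}\|\lanx^\theta w\| .
\]
\end{proposition}

\begin{proof}
Since $\beta>1$, both $\widehat q$ and its second distributional derivative are integrable. So $|q(x)|\les\lanx^{-2}$, and $\lanx^\theta q\in L^2$ because $\theta<\frac32$. On $I$, the functions $\xi^{-1}\widehat q$ and $\p_\xi\widehat q$ are bounded and $|\xi|^{-\beta}\widehat q=1$. Lemma \ref{low} gives $q\in Y_\theta$.

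Write $f=B(v,w)$ and $A=\|v\|_{H^s}\|\lanx^\theta w\|$. Convolution with a Schwartz function is bounded on $L^2(\lanx^{2\theta}dx)$, by Young's inequality and $\lanx^\theta\les\langle x-y\rangle^\theta\langle y\rangle^\theta$. Hence \eqref{sobolev} gives $\|\lanx^\theta f\|\les A$.

If $\theta<1$, then \eqref{Blow} gives $|\xi^{-1}\widehat f|\leq\|vw\|_{L^1}\leq A$ on $I$, and we conclude by \eqref{low1}.

If $\theta\geq1$, then $|\p_\xi\widehat{vw}|\leq\|xvw\|_{L^1}\leq A$, and \eqref{Blow} gives
\begin{equation}\label{double}
|\widehat f(\xi)|\leq A\xi^2,\qquad|\p_\xi\widehat f(\xi)|\leq A|\xi|,\qquad\xi\in I .
\end{equation}
Thus $|\xi|^{-\beta}\widehat f$ tends to $0$ at the origin, and its derivative is $O(A|\xi|^{1-\beta})$ on $I$. As $\beta<\frac32$, we get $\||\xi|^{-\beta}\widehat f\|_{H^1(I)}\les A$, and we conclude by \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
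Let $0\leq\theta<\theta_*$ and $\phi\in H^s\cap Y_\theta$ with $\|\phi\|_{H^s}\leq R$. Let $u\in C([0,T];H^s)$ be the unique solution given by Lemma \ref{Hs}. Put $E_\theta=C([0,T];Y_\theta)$ and
\begin{align*}
F_\phi(t)&=U(t)\phi-\tfrac12\|\phi\|^2\big(U(t)q-q\big),\\
(K_uw)(t)&=\int_0^tU(t-\tau)B(u(\tau),w(\tau))\,d\tau .
\end{align*}
By \eqref{split} and conservation of mass, equation \eqref{duhamel} reads
\begin{equation}\label{volterra}
(1+K_u)u=F_\phi .
\end{equation}

Lemma \ref{group} and Proposition \ref{bilinear} show that $F_\phi\in E_\theta$, and that the linear operator $K_u$ maps $E_\theta$ to itself with
\begin{equation}\label{K}
\|(K_uw)(t)\|_{Y_\theta}\leq L\int_0^t\|w(\tau)\|_{Y_\theta}\,d\tau,\qquad L=C_T\sup_{0\leq\tau\leq T}\|u(\tau)\|_{H^s}.
\end{equation}
By induction, the norm of $K_u^n$ on $E_\theta$ is at most $(LT)^n/n!$. The Neumann series converges, so $1+K_u$ is invertible on $E_\theta$. For the same reason it is invertible on $E_0=C([0,T];L^2)$. Hence the equation $(1+K_u)w=F_\phi$ has a solution $w\in E_\theta$, and this is its only solution in $E_0$. By \eqref{volterra}, $u=w\in E_\theta$.

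Next, $\phi\mapsto F_\phi$ is continuous from $Y_\theta$ to $E_\theta$. The operator $K_u$ is linear in $u$, so \eqref{K} and Lemma \ref{Hs} show that it depends continuously on $\phi\in H^s$ in the operator norm of $E_\theta$. Since inversion is continuous, $u=(1+K_u)^{-1}F_\phi\in E_\theta$ depends continuously on $\phi\in H^s\cap Y_\theta$. In view of \eqref{spaces}, this proves (ii), and also (i) when $\widetilde\theta=\theta$.

Finally, let $\theta<\widetilde\theta<\frac3{2\beta}$ and $\phi\in Z^{a,\widetilde\theta}_{s,\theta}\subset Z^{a,\theta}_{s,\theta}$, with $\theta\leq1$. By \eqref{low1},
\[
\|D^{-\beta\widetilde\theta}\p_x(vw)\|\les\|\p_x(vw)\|+\|vw\|_{L^1}\les\|v\|_{H^s}\|w\|_{H^s}.
\]
Applying $D^{-\beta\widetilde\theta}$ to \eqref{duhamel}, we see that $D^{-\beta\widetilde\theta}u$ belongs to $C([0,T];L^2)$ and depends continuously on $\phi\in H^s_{a,\widetilde\theta}$. This proves the rest of (i).
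\end{proof}

\begin{remark}\label{sharp}
Equation \eqref{volterra} also explains the threshold $\theta_*$. Let $0\neq\phi\in\mathcal Z^{a,\theta_*}_{s,\theta_*}$ and $0<t\leq T$. Then $u\in E_1$, and \eqref{double} gives
\[
\widehat u(\xi,t)=e^{it\omega}\widehat\phi(\xi)-\tfrac12\|\phi\|^2(e^{it\omega}-1)|\xi|^\beta+O(\xi^2),\qquad\xi\in I .
\]
Multiply by $|\xi|^{-\beta\theta_*}=|\xi|^{-\beta-\frac12}$. The first and third terms on the right then lie in $L^2(I)$. The second does not, since
\[
\int_0^1|e^{it\omega(\xi)}-1|^2\,\frac{d\xi}{\xi}=\frac1{\beta-1}\int_1^\infty|e^{itr}-1|^2\,\frac{dr}{r}=\infty .
\]
So every nonzero solution leaves $\mathcal Z^{a,\theta_*}_{s,\theta_*}$ immediately.
\end{remark}

\section{Appendix}

We prove Lemma \ref{Hs} by the energy method. The singularity of $\omega$ plays no role, because we never differentiate $U(t)$. We use instead the following fact. If $z(t)=U(t)z(0)+\int_0^tU(t-\tau)F(\tau)\,d\tau$ with $F\in C([0,T];L^2)$, then $U(-t)z(t)$ is $C^1$ in $L^2$, and therefore
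\begin{equation}\label{energy}
\frac{d}{dt}\|z\|^2=2(F,z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{Hs}]
\underline{\bf (i)} \emph{Uniqueness and conservation of mass.} For real $v,w\in H^s$, integration by parts gives
\begin{equation}\label{parts}
(v\p_xv,v)=0,\qquad(v\p_xv-w\p_xw,v-w)=\frac14\int(v-w)^2\,\p_x(v+w)\,dx .
\end{equation}
Both assertions follow from \eqref{energy}, \eqref{parts}, \eqref{sobolev} and Gronwall's inequality.

\smallskip
\underline{\bf (ii)} \emph{Energy estimate.} Let $\mu:[0,\infty)\to[1,\infty)$ be Lipschitz, concave and nondecreasing. Let $\Lambda$ be the multiplier with symbol $p(\xi)=\langle\xi\rangle^s\mu(|\xi|)$. Concavity gives $0\leq\xi p'(\xi)\leq(s+1)p(\xi)$ almost everywhere, so $p(\zeta)\leq3^{s+1}p(\xi)$ whenever $|\zeta|\leq3|\xi|$. It follows that
\[
|p(\xi)-p(\eta)|\,|\eta|\les|\xi-\eta|\,p(\eta)+p(\xi-\eta)\,|\eta| ,
\]
with a constant depending only on $s$. Indeed, if $|\xi-\eta|\leq\frac12|\eta|$, then $|p'|\les p(\eta)/|\eta|$ between $\eta$ and $\xi$. Otherwise $|\xi|,|\eta|\leq3|\xi-\eta|$.

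Let $v\in L^2$ be real, with $\widehat v$ compactly supported. The last inequality, Young's inequality and \eqref{sobolev} give
\[
\|\Lambda(v\p_xv)-v\p_x\Lambda v\|\les\big\||\xi\widehat v|*|p\widehat v|\big\|\les\|v\|_{H^s}\|\Lambda v\| .
\]
Since $(v\p_x\Lambda v,\Lambda v)=-\frac12\int(\Lambda v)^2\p_xv\,dx$, we obtain
\begin{equation}\label{tame}
|(\Lambda(v\p_xv),\Lambda v)|\leq C_s\|v\|_{H^s}\|\Lambda v\|^2,
\end{equation}
with $C_s$ independent of $\mu$.

\smallskip
\underline{\bf (iii)} \emph{Approximate solutions.} For $N\geq1$, let $P_N$ be the orthogonal projection onto frequencies $|\xi|\leq N$, and consider
\begin{equation}\label{galerkin}
u_N(t)=U(t)P_N\phi-\int_0^tU(t-\tau)P_N(u_N\p_xu_N)(\tau)\,d\tau .
\end{equation}
On $P_NL^2$ all Sobolev norms are equivalent, and $v\mapsto P_N(v\p_xv)$ is Lipschitz on bounded sets. Picard iteration gives a solution that depends continuously on $\phi$. It is global, since $\|u_N\|$ is conserved. By \eqref{energy} and \eqref{tame},
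\[
\frac{d}{dt}\|\Lambda u_N\|^2\leq2C_s\|u_N\|_{H^s}\|\Lambda u_N\|^2 .
\]
Put $T=(2C_sR)^{-1}$. Taking first $\mu=1$ and then a general $\mu$, we get
\begin{equation}\label{bounds}
\|u_N(t)\|_{H^s}\leq2R,\qquad\|\Lambda u_N(t)\|\leq e\|\Lambda\phi\|,\qquad0\leq t\leq T .
\end{equation}
For $M\geq N$, let $z=u_M-u_N$. Then $P_Mz=z$ and $\|z(0)\|\leq RN^{-s}$. By \eqref{energy}, \eqref{parts} and \eqref{bounds},
\begin{align*}
\frac12\frac{d}{dt}\|z\|^2&=-(u_M\p_xu_M-u_N\p_xu_N,z)-(u_N\p_xu_N,(1-P_N)z)\\
&\les R\|z\|^2+R^3N^{-s}.
\end{align*}
Hence $\|z(t)\|\leq C_RN^{-s/2}$ on $[0,T]$.

\smallskip
\underline{\bf (iv)} \emph{Existence and continuous dependence.} Let $\mathcal C$ be a compact subset of the ball $\|\phi\|_{H^s}\leq R$. As $n\to\infty$, the multipliers $\min\{1,D/n\}$ tend to zero strongly on $H^s$, and hence uniformly on $\mathcal C$. Choose $n_k\geq2^k$ such that $\|\min\{1,D/n_k\}\phi\|_{H^s}\leq2^{-k}$ for all $\phi\in\mathcal C$, and set
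\[
\mu(r)=1+\sum_{k\geq1}\min\{1,r/n_k\}.
\]
This function is admissible in (ii), it tends to infinity, and $\|\Lambda\phi\|\leq R+1$ on $\mathcal C$. Splitting $z$ at frequency $r$ and using (iii), we find for $\phi\in\mathcal C$ and $t\in[0,T]$
\[
\|z(t)\|_{H^s}\leq\langle r\rangle^s\|z(t)\|+\frac{\|\Lambda z(t)\|}{\mu(r)}\leq C_R\langle r\rangle^sN^{-s/2}+\frac{2e(R+1)}{\mu(r)} .
\]
Taking $r$ large and then $N$ large, we see that $u_N$ converges in $C([0,T];H^s)$, uniformly for $\phi\in\mathcal C$. Passing to the limit in \eqref{galerkin} shows that the limit $u$ solves \eqref{duhamel}. On every compact set, $\phi\mapsto u$ is a uniform limit of continuous maps. A convergent sequence together with its limit is compact, so $\phi\mapsto u$ is continuous on the whole ball.
\end{proof}

\end{document}
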